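# The harmonic coproduct determines the cyclotomic double shuffle group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite abelian group $G$, Yaddaden proved that the stabilizer of the module harmonic coproduct is contained in the stabilizer of the algebra harmonic coproduct. We prove that the two are equal for every $G$. More strongly, we determine all Hopf automorphisms of his crossed product algebra that preserve the harmonic coproduct up to conjugation. Apart from explicit elementary factors, they form Racinet's double shuffle group. We deduce that the cyclotomic double shuffle Lie algebra embeds in a Kashiwara–Vergne Lie algebra, and that the double shuffle relations imply the octagon equation at every level.

## 1. Introduction

### 1.1. Setting

We use the framework of [Y1]. Let $G$ be a finite abelian group of order $N$, let $\mathbf k$ be a commutative $\mathbb Q$-algebra, and let $X=\{x_0\}\sqcup\{x_g: g\in G\}$. Put
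$$V=\mathbb Q\langle X\rangle\rtimes G,\qquad gx_0g^{-1}=x_0,\qquad gx_hg^{-1}=x_{gh},$$
and write ${}^gv=gvg^{-1}$. The letters have degree 1 and $G$ has degree 0. The algebra $V$ is the free product of $A=\mathbb Q[x_0]\otimes\mathbb QG$ and $\mathbb Q[x_1]$. It is a Hopf algebra for the *shuffle coproduct* $\delta$, for which the letters are primitive and the elements of $G$ are group-like.

The subalgebra $W=\mathbb Q\oplus Vx_1$ is free on the elements $z_{n,g}=x_0^{n-1}gx_1$. It carries the *harmonic coproduct*
$$\Delta(z_{n,g})=z_{n,g}\otimes1+1\otimes z_{n,g}+\sum_{\substack{i+j=n,\ i,j\ge1\\ hh'=g}}z_{i,h}\otimes z_{j,h'}.\tag{1}$$
The module $M=V/(Vx_0+\sum_gV(g-1))$ is free of rank one over $W$, generated by the class $1_M$ of $1$. So $\Delta$ induces a coproduct $\Delta^M$ on $M$.

A hat denotes extension of scalars to $\mathbf k$ followed by degree completion. Maps between completions are continuous and $\mathbf k$-linear. For $U\in1+\hat V_{>0}$, define an algebra automorphism $\theta_U$ of $\hat V$ and a linear automorphism $\Theta_U$ of $\hat M$ by
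$$\theta_U(x_1)=x_1,\qquad \theta_U(a)=UaU^{-1}\quad(a\in A),\qquad \Theta_U(v1_M)=\theta_U(v)U1_M .$$

Let $\mathcal G(\mathbf k)$ be the set of $\delta$-group-like series in $\mathbf k\langle\langle X\rangle\rangle$. It is a group for $\Psi\circledast\Phi=\theta_\Psi(\Phi)\Psi$. Writing $(v|w)$ for the coefficient of a word $w$ in $v$, put
$$\ell_v(y)=\sum_{n\ge2}\frac{(-1)^{n-1}}n\,(v|x_0^{n-1}x_1)\,y^n,\qquad \Psi^\sharp=e^{\ell_\Psi(x_1)}\Psi.\tag{2}$$
The two stabilizers of [Y1] are
$$\mathsf{Stab}^W(\mathbf k)=\{\Psi\in\mathcal G(\mathbf k):\theta_{\Psi^\sharp}\text{ preserves }\Delta\},\qquad \mathsf{Stab}^M(\mathbf k)=\{\Psi\in\mathcal G(\mathbf k):\Theta_{\Psi^\sharp}\text{ preserves }\Delta^M\}.$$
Formulas (1) and (2) follow Racinet [Ra]. The arXiv version of [Y1] prints $hg^{-1}$ for $h'$ in (1), and has the opposite sign in the exponent in (2). The proof of Theorem A does not depend on that sign.

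Finally, set
$$\mathsf D(\mathbf k)=\{\Psi\in\mathsf{Stab}^M(\mathbf k):(\Psi|x_0)=(\Psi|x_1)=0\},$$
and let $\mathfrak d$ be its Lie algebra. For cyclic $G$, Enriquez and Furusho proved that $\mathsf D$ is Racinet's double shuffle group $\mathsf{DMR}_0^G$ [EF1, Theorem 1.2].

### 1.2. Previously known results

**Stabilizers.** The main theorem of [Y1] is the inclusion $\mathsf{Stab}^M\subset\mathsf{Stab}^W$. It was extended in [Y2] to semidirect products with $\mathrm{Aut}(G)\times\mathbf k^\times$. To my knowledge, equality was known only for $G=\{1\}$ [EF2]. For $G=\{1\}$, it is also known that $\mathsf D$ is the stabilizer of the harmonic coproduct up to conjugation by power series in $x_1\otimes1$ and $1\otimes x_1$ [EF3, Part 1]. In all these results, the unipotent automorphisms considered are assumed to come from a group-like series $\Psi$.

**Symmetries for $G=\{1\}$.** The double shuffle Lie algebra consists of special derivations and embeds in the Kashiwara–Vergne Lie algebra $\mathfrak{krv}_2$. This is due to Schneps [S1, S2], Enriquez–Furusho [EF3] and Kawamura [K], following a statement of Ecalle [Ec]. Invariance under the exchange of $0$ and $\infty$ is proved in [S2, Re, KM].

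**Symmetries for general $G$.** Depth-graded versions of these statements are due to Goncharov [G] and Furusho–Komiyama [FK]. The mixed pentagon equation implies the double shuffle relations [F]. An implication from the mixed pentagon equation to the octagon equation was obtained for $N=2$ in [EF4].

### 1.3. New results

Call an automorphism $\theta$ of $\hat V$ *unipotent* if $\theta-\mathrm{id}$ raises degree.

**Theorem A.** *For every finite abelian group $G$ and every $\mathbf k$,*
$$\mathsf{Stab}^W(\mathbf k)=\mathsf{Stab}^M(\mathbf k).$$
*More generally, let $\theta$ be any unipotent algebra automorphism of $\hat V$ that fixes $x_1$ and preserves $\Delta$. Then $\theta=\theta_U$ for some $U\in1+\hat V_{>0}$, and $\Theta_U$ preserves $\Delta^M$ for every such $U$.*

Put $x_\infty=-x_0+\sum_gx_g$, which commutes with $G$. Let $\iota$ be the Hopf involution of $V$ given by
$$\iota(x_0)=x_\infty,\qquad\iota(x_1)=x_1,\qquad\iota(g)=g^{-1}.$$
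Then $\iota(x_g)=x_{g^{-1}}$. For $G=\mu_N$, this involution is induced by $z\mapsto1/z$.

The next theorem recovers the double shuffle group from the two coproducts alone. Neither the shape $\theta_\Psi$ nor the correction factor (2) is assumed.

**Theorem B.** *Let $\mathbf k$ be a field. Let $\mathcal A$ be the group of Hopf automorphisms $\theta$ of $(\hat V,\delta)$ such that $\theta(\hat W)=\hat W$ and*
$$(\theta\otimes\theta)\circ\Delta\circ\theta^{-1}=\mathrm{Ad}_J\circ\Delta\quad\text{for some unit }J\in\hat W\hat\otimes\hat W .$$
*Then*
$$\mathcal A=\langle\iota\rangle\times\Big(\big(\mathbf k\times\mathsf D(\mathbf k)\big)\rtimes\big(\mathbf k^\times\times\mathrm{Aut}(G)\big)\Big).$$
*Here $c\in\mathbf k$ acts by $\mathrm{Ad}_{e^{cx_1}}$, $\Psi\in\mathsf D(\mathbf k)$ acts by $\theta_\Psi$, and $\mathbf k^\times$ acts through the grading.*

We recall the Kashiwara–Vergne Lie algebra (cf. [AT]). Put $\xi_0=x_0$ and $\xi_g=-x_g$, and let $\mathrm{tr}$ be the projection to cyclic words. Let $v^{(i)}$ be the sum of the terms of $v$ that end in $x_i$. Consider derivations $u:\xi_i\mapsto[\xi_i,a_i]$, where $a_i$ is a Lie series with $(a_i|x_i)=0$, and put $\mathrm{div}\,u=\sum_i\mathrm{tr}\,a_i^{(i)}$. Then $\mathfrak{krv}_{N+1}$ consists of those $u$ for which
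$$u\Big(\sum_i\xi_i\Big)=0,\qquad \mathrm{div}\,u=\mathrm{tr}\Big(\sum_if(\xi_i)-f\Big(\sum_i\xi_i\Big)\Big)\ \text{ for some series }f .$$

**Theorem C.** *Let $G$ be any finite abelian group.*

1. *For $\Psi\in\mathsf D(\mathbf k)$, the automorphism $\theta_\Psi$ commutes with $\iota$. In particular, $H=\iota(\Psi)^{-1}\Psi$ is $G$-invariant, and*
$$-x_0+\sum_g({}^g\Psi)^{-1}x_g\,{}^g\Psi=H^{-1}x_\infty H .$$
2. *For $\psi\in\mathfrak d$, put $h=\psi-\iota\psi$. Define a derivation $u_\psi$ by $x_0\mapsto[x_0,-h]$ and $x_g\mapsto[x_g,{}^g\psi-h]$. Then $\psi\mapsto u_\psi$ is an injective Lie morphism $\mathfrak d\to\mathfrak{krv}_{N+1}$, with $f(y)=\sum_n(\psi|x_0^{n-1}x_1)y^n/n$.*

**Theorem D.** *Let $G=\mu_N$, $\zeta=e^{2\pi i/N}$ and $\lambda\in\mathbf k$. Suppose that $\Phi\in\mathcal G(\mathbf k)$ satisfies Racinet's conditions:*

- *$(\Phi|x_0)=(\Phi|x_1)=0$, and $\Phi^\sharp1_M$ is group-like for $\Delta^M$;*
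- *if $N\le2$, then $(\Phi|x_0x_1)=-\lambda^2/24$;*
- *if $N\ge3$, then $(\Phi|x_{\zeta^j}-x_{\zeta^{-j}})=\lambda(\frac12-\frac jN)$ for $0<j<N$.*

*Then $\Phi$ satisfies the octagon equation of [En], which in our conventions reads*
$$e^{-\lambda x_0/N}\cdot{}^{\zeta^{-1}}\!\big(\Phi^{-1}e^{\lambda x_1/2}\,\iota(\Phi)\big)\cdot e^{-\lambda x_\infty/N}\cdot\iota(\Phi)^{-1}e^{\lambda x_1/2}\,\Phi=1.\tag{3}$$

By [F], it follows that for every $N$ the mixed pentagon equation, with these low-degree normalizations, implies the octagon equation.

The equality in Theorem A, and Theorems C and D, are new for general $G$. Theorem B and the second assertion of Theorem A are new even for $G=\{1\}$. We do not address whether the double shuffle relations imply the pentagon equation.

Two ideas are borrowed. The description of $\Delta$ by divided differences is that of Ecalle's mould calculus [Ec], and identity (9) below is a form of his senary relation. The comparison of the two antipodes in §5 is due to Ren [Re] for $G=\{1\}$.

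## 2. Preliminaries

We have $V=\bigoplus_{r\ge0}A(x_1A)^r\cong\bigoplus_{r\ge 0}A^{\otimes(r+1)}$. We call $r$ the *depth*.

### 2.1. Exponentials

A unipotent automorphism preserves a graded coproduct if and only if its logarithm is a coderivation.

For $\phi\in\hat V_{>0}$, let $D_\phi$ be the derivation with $D_\phi(x_1)=0$ and $D_\phi(a)=[\phi,a]$ for $a\in A$. Put
$$L_\phi(v)=D_\phi(v)+v\phi,\qquad E(\phi)=\exp(L_\phi)(1).$$
On Lie series, $E$ is the exponential map of $(\mathcal G,\circledast)$, so it is a bijection from Lie series onto $\mathcal G(\mathbf k)$ [Ra; Y1, §1.3]. For a Lie series $\psi$, we put $\psi^\sharp=\psi+\ell_\psi(x_1)$.

**Lemma 1.**

(a) *The map $E:\hat V_{>0}\to1+\hat V_{>0}$ is bijective. If $U=E(\phi)$, then $\theta_U=\exp D_\phi$, and $\Theta_U$ is induced by $\exp L_\phi$.*

(b) *If $\psi$ is a Lie series with $(\psi|x_0)=0$, then $E(\psi)^\sharp=E(\psi^\sharp)$.*

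*Proof.* (a) The degree $n$ part of $E(\phi)-\phi$ depends only on the parts of $\phi$ of degree less than $n$. Hence $E$ is bijective. For $v,v'\in\hat V$ and $a\in A$,
$$L_\phi(vv')=D_\phi(v)v'+vL_\phi(v'),\qquad L_\phi(va)=L_\phi(v)a .$$
Therefore $e^{L_\phi}(v)=e^{D_\phi}(v)U$ and $e^{L_\phi}(a)=Ua$. This gives $e^{D_\phi}(a)=UaU^{-1}$, and both claims follow.

(b) For a series $\ell$ without constant term, $D_{\ell(x_1)}=\mathrm{ad}\,\ell(x_1)$. So $L_{\ell(x_1)}$ is left multiplication by $\ell(x_1)$, which commutes with $L_\psi$. Thus $E(\psi^\sharp)=e^{\ell_\psi(x_1)}E(\psi)$. Since $L_\psi$ raises depth, $E(\psi)\equiv1+\psi$ modulo depth $\ge2$. Hence $\ell_{E(\psi)}=\ell_\psi$. ∎

### 2.2. The harmonic coproduct on functions

In §2.2 and §2.3 we extend scalars to an algebraically closed field $K$ of characteristic zero. For a character $\chi$ of $G$, let $\epsilon_\chi=N^{-1}\sum_g\chi(g)^{-1}g$ be its idempotent. Put $b=Nx_1$. Then $\sum_gx_g=\sum_\chi\epsilon_\chi b\epsilon_\chi$. Formula (1) says exactly that each series
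$$R_\chi(T)=1+T(1-Tx_0)^{-1}\epsilon_\chi b\ \in W[[T]]$$
is group-like.

Identify $A$ with the polynomial functions on $\Sigma=K\times\mathrm{Hom}(G,K^\times)$. At the point $t=(u_t,\chi_t)$, the element $x_0$ takes the value $u_t$ and $g$ takes the value $\chi_t(g)$. A word $\omega=t_1\cdots t_r$ in points of $\Sigma$ defines a linear form on $W$ by
$$\langle\omega,\ a_1b\cdots a_rb\rangle=a_1(t_1)\cdots a_r(t_r),$$
extended by zero in the other depths. These forms separate the elements of $W$, and they depend polynomially on the letters of $\omega$.

For $t\ne s$, put $\kappa(t,s)=1/(u_t-u_s)$ if $\chi_t=\chi_s$, and $\kappa(t,s)=0$ otherwise. For $a\in A$, we have
$$\Delta(ab)=ab\otimes1+1\otimes ab+\sum a_{(1)}b\otimes a_{(2)}b,\qquad \sum a_{(1)}(t)\,a_{(2)}(s)=\kappa(t,s)\big(a(t)-a(s)\big).\tag{4}$$
It suffices to check this for $a=x_0^n\epsilon_\chi$, where it restates that $R_\chi$ is group-like.

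Let $\alpha,\beta$ be words such that the letters of $\alpha\beta$ are distinct. Since $\Delta$ is multiplicative, (4) gives
$$\langle\alpha\otimes\beta,\Delta w\rangle=\langle\alpha*\beta,w\rangle .$$
Here $\alpha*\beta$ is the sum of all quasi-shuffles of $\alpha$ and $\beta$. A letter $t$ of $\alpha$ merged with a letter $s$ of $\beta$ contributes the formal linear combination of letters $\kappa(t,s)(t-s)$. Every word occurring in $\alpha*\beta$ has distinct letters.

We also record a resolvent identity. For scalars $p\neq0$ and $q$, put $m=(R_\chi(pT)-1)/p=T(1-pTx_0)^{-1}\epsilon_\chi b$. Expanding in powers of $q$ gives
$$T\Big(1-T\big(px_0+q\textstyle\sum_gx_g\big)\Big)^{-1}\epsilon_\chi b=\displaystyle\sum_{j\ge0}q^jm^{j+1}=\frac m{1-qm}.\tag{5}$$

### 2.3. Primitive elements

For $v\in K\langle X\rangle$, put $\tau(v)=\sum_h\mathrm{tr}({}^hv)$, and put $\tau(vg)=0$ for $g\neq1$. The linear map $\tau$ on $V$ kills commutators, because $\tau(v\,{}^gv')=\tau(v'\,{}^{g^{-1}}v)$.

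**Lemma 2.** *Let $P\in W$ be $\Delta$-primitive of degree $n\ge2$, and let $c$ be its coefficient of $z_{n,1}$. Then its coefficient of $z_{1,1}^n$ is $(-1)^{n-1}c/n$, and*
$$\tau(P)=\frac cn\,\mathrm{tr}\big(x_0^n-(-x_\infty)^n\big).$$

*Proof.* Write $\log R_\chi=\sum_np_{n,\chi}T^n$. The $p_{n,\chi}$ are primitive and freely generate $W$, so they generate the Lie algebra of primitive elements. Both coefficients in the statement vanish on commutators, as does $\tau$. We may therefore assume $P=p_{n,\chi}$. The two coefficients are then $1$ and $(-1)^{n-1}/n$.

Write $\epsilon=\epsilon_\chi$ and $m=R_\chi-1$. Since $m=\epsilon m$, we have $\tau(m^j)=\tau((m\epsilon)^j)$ for $j\geq 1$. Moreover,
$$1+m\epsilon=(1-Tx_0\epsilon)^{-1}(1+Tx_\infty\epsilon).$$
By the Campbell–Hausdorff formula, $\tau\circ\log$ turns products into sums. Hence
$$\tau(p_{n,\chi})=\tfrac1n\,\tau\big((x_0^n-(-x_\infty)^n)\epsilon\big).$$
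Finally, $\tau(v\epsilon)=\mathrm{tr}\,v$ for every $G$-invariant $v\in K\langle X\rangle$. ∎

For $\phi\in K\langle X\rangle$ without constant term, the element $P\in W$ with $P1_M=\phi1_M$ is
$$P=\sum_g\phi^{(g)}g.\tag{6}$$
Its coefficients of $z_{n,1}$ and $z_{1,1}^n$ are $(\phi|x_0^{n-1}x_1)$ and $(\phi|x_1^n)$.

## 3. The key proposition

**Proposition 3.** *Let $D$ be a degree-raising derivation of $\hat V$ with $D(x_1)=0$, whose restriction to $\hat W$ is a coderivation for $\Delta$.*

(a) *There is $\phi\in\hat V_{>0}$ with $D=D_\phi$. It is unique up to an element of $\hat A_{>0}$.*

(b) *The element $\phi1_M$ is primitive for $\Delta^M$.*

(c) *The depth one part of $\phi$ is symmetric as an element of $\hat A\hat\otimes\hat A$.*

*Proof.* The hypotheses and conclusions are homogeneous linear conditions over $\mathbb Q$, and they concern a finite-dimensional space in each degree. So we may assume that $D$ is homogeneous of degree $n\ge1$, and we may work over $K$.

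**Step 0: the shape of $D$.** The depth zero part of $D|_A$ is a derivation of $A$. Hence
$$\langle t,D(ab)\rangle=c(t)\,a'(t),$$
where $a'=\partial a/\partial x_0$ and $c\in A$ is homogeneous of degree $n+1$.

Let $\omega=t_0\cdots t_r$ with $r\ge1$ and $t_0\ne t_r$. The form $d(a)=\langle\omega,D(ab)\rangle$ satisfies
$$d(a_1a_2)=a_1(t_0)d(a_2)+d(a_1)a_2(t_r).$$
Comparing this with $d(a_2a_1)$, we find a unique scalar $\phi(\omega)$ such that
$$\langle\omega,D(ab)\rangle=\big(a(t_r)-a(t_0)\big)\,\phi(\omega)\qquad\text{for all }a\in A.\tag{7}$$
If $\chi_{t_0}\ne\chi_{t_r}$, taking $a=\epsilon_{\chi_{t_r}}$ shows that $\phi(\omega)$ is a polynomial. If $\chi_{t_0}=\chi_{t_r}$, then
$$\phi(\omega)=\frac{\langle\omega,D(x_0b)\rangle}{u_{t_r}-u_{t_0}}.$$
So the only possible singularity of $\phi$ is a simple pole where the first and last letters coincide. We extend $\phi$ linearly to combinations of words.

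Let $\alpha,\beta$ be nonempty words such that $\alpha\beta$ has distinct letters. The coderivation property gives
$$\langle\alpha*\beta,D(ab)\rangle=\sum\langle\alpha,D(a_{(1)}b)\rangle\langle\beta,a_{(2)}b\rangle+\sum\langle\alpha,a_{(1)}b\rangle\langle\beta,D(a_{(2)}b)\rangle.\tag{8}$$
The values of $a$ at distinct points can be prescribed independently. This lets us isolate the terms of (8) that we need.

**Step 1: $\phi$ has no poles.** Take $\alpha=t$ and $\beta=s_1\cdots s_m$ with $m\ge2$. Write $\beta^-$ for $\beta$ without its last letter, and ${}^-\beta$ for $\beta$ without its first letter. Choose $a$ with $a(t)=1$ and $a(s_i)=0$ for all $i$.

By (7), only the words of $t*\beta$ that begin or end with $t$ contribute to the left side of (8). On the right side, the first sum vanishes, and the second is computed by (7) and (4). We obtain
$$\phi(\beta t)+\kappa(t,s_m)\phi(\beta^-t)-\phi(t\beta)-\kappa(t,s_1)\phi(t\,{}^-\beta)=\big(\kappa(t,s_m)-\kappa(t,s_1)\big)\phi(\beta).\tag{9}$$

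Put $\rho(\beta)=\langle\beta s_1,D(x_0b)\rangle$, which is defined for words $\beta$ of any length $\ge1$. This is the residue of $\phi(\beta t)$ at $t=s_1$. In (9), the terms
$$\phi(t\beta),\qquad\kappa(t,s_m)\phi(\beta),\qquad\kappa(t,s_1)\big(\phi(t\,{}^-\beta)-\phi(\beta)\big)$$
are regular at $t=s_1$, because $s_1\neq s_m$ and the last one is a difference quotient. Taking residues gives
$$\rho(\beta)+\kappa(s_1,s_m)\,\rho(\beta^-)=0 .$$

The polynomial $\rho$ vanishes on long words, since $D(x_0)$ has bounded depth. Given $\beta^-$, we can choose $s_m$ with $\kappa(s_1,s_m)\ne0$. Descending induction on the length now shows that $\rho=0$ in every length $\ge1$.

Thus $\phi$ is polynomial. It defines an element $\phi\in V$ of degree $n$, with no depth zero part, by $\langle\omega,\phi b\rangle=\phi(\omega)$.

**Step 2: $c=0$.** Take $\alpha=t$ and $\beta=s$, and write $\kappa=\kappa(t,s)$. The left side of (8) is
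$$\big(a(s)-a(t)\big)\big(\phi(ts)-\phi(st)\big)+\kappa\,\big(c(t)a'(t)-c(s)a'(s)\big).$$
The right side is $\big(c(t)\partial_{u_t}+c(s)\partial_{u_s}\big)\big[\kappa\,(a(t)-a(s))\big]$. Comparing them gives
$$\phi(ts)-\phi(st)=\kappa^2\,\big(c(t)-c(s)\big).$$
The left side is polynomial, so $c'=0$. Since $c$ is homogeneous of positive degree, $c=0$. This proves (c).

Formula (7) now says that $D(a)=[\phi,a]$ for all $a\in A$. It also shows that $D$ determines the part of $\phi$ of positive depth. This proves (a).

**Step 3: primitivity.** Let $\alpha$ and $\beta=\beta^-s$ be nonempty words, and let $t$ be a point such that $\alpha t\beta$ has distinct letters. Apply (8) to the pair $(\alpha t,\beta)$. Choose $a$ with $a(t)=1$ and $a=0$ at all the other letters.

No word of $(\alpha t)*\beta$ begins with $t$. The words that end with $t$ sum to $(\alpha*\beta)t+\kappa(t,s)(\alpha*\beta^-)t$. On the right side of (8), the second sum vanishes, and the first vanishes unless $\beta=s$. Therefore
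$$\phi\big((\alpha*\beta)t\big)+\kappa(t,s)\,\phi\big((\alpha*\beta^-)t\big)=\begin{cases}\kappa(t,s)\,\phi(\alpha t)&\text{if }\beta=s,\\0&\text{otherwise.}\end{cases}$$
For $\beta=s$ this gives $\phi((\alpha*s)t)=0$. By induction on the length of $\beta$,
$$\phi\big((\alpha*\beta)t\big)=0.\tag{10}$$

Define $P_t\in W$ by $\langle\omega,P_t\rangle=\phi(\omega t)$. It has no constant term. Equation (10) says that $\langle\alpha\otimes\beta,\Delta P_t\rangle=0$ for nonempty $\alpha,\beta$. This expression is polynomial in $t$ and in the letters of $\alpha,\beta$, so it also vanishes when letters coincide. Hence $P_t$ is primitive for every $t$.

An element $a\in A$ acts on $1_M$ by its value at $o=(0,\text{trivial character})$. So $\phi1_M=P_o1_M$ is primitive. Adding an element of $A_{>0}$ to $\phi$ does not change $\phi1_M$. This proves (b). ∎

## 4. Proof of Theorem A

Let $\theta$ be as in the theorem. Proposition 3 applies to $\log\theta$, so $\theta=\theta_U$ for some $U$ by Lemma 1(a).

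Take any such $U$ and write $U=E(\phi)$. Then $D_\phi=\log\theta$. By Proposition 3(b), $\phi1_M=P1_M$ with $P\in\hat W$ primitive. Under $\hat W\cong\hat M$, the operator induced by $L_\phi$ becomes
$$w\longmapsto D_\phi(w)+wP .$$
This is a sum of two coderivations. Hence its exponential $\Theta_U$ preserves $\Delta^M$. Taking $U=\Psi^\sharp$ gives $\mathsf{Stab}^W\subset\mathsf{Stab}^M$.

The reverse inclusion is Yaddaden's theorem, and we recall his argument. Suppose that $\Theta_U$ preserves $\Delta^M$. Then $m=U1_M$ is group-like, and for $w\in\hat W$,
$$\Delta(\theta_Uw)\,(m\otimes m)=\Delta^M\Theta_U(w1_M)=\big((\theta_U\otimes\theta_U)\Delta w\big)(m\otimes m).$$
Since $m\otimes m$ is a free generator over $\hat W\hat\otimes\hat W$, the automorphism $\theta_U$ preserves $\Delta$. ∎

Let $\mathfrak d(\mathbf k)$ be the set of Lie series $\psi$ over $\mathbf k$ such that $(\psi|x_0)=(\psi|x_1)=0$ and $D_{\psi^\sharp}$ is a coderivation of $\hat W$. Theorem A and Lemma 1 give
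$$\mathsf D(\mathbf k)=E(\mathfrak d(\mathbf k)),\qquad\mathfrak d=\mathfrak d(\mathbb Q).\tag{11}$$

## 5. Proofs of Theorems C and D

Let $\sigma$ be the anti-automorphism of $V$ with
$$\sigma(x_0)=-x_\infty,\qquad\sigma(x_1)=-x_1,\qquad\sigma(g)=g.$$
If $S_\delta$ is the antipode of $(V,\delta)$, then $\iota=\sigma\circ S_\delta$, as one checks on generators.

**Lemma 4.** *The antipode $S$ of $(W,\Delta)$ is given by $S(vx_1)=-\sigma(v)x_1$.*

*Proof.* Because $\sigma(x_1)=-x_1$, the right side defines an anti-endomorphism of $W$. It sends $R_\chi$ to $1-T(1+Tx_\infty)^{-1}\epsilon_\chi b$. By (5) with $(p,q)=(1,-1)$, this equals $R_\chi^{-1}=S(R_\chi)$. The coefficients of the $R_\chi$ generate $W$ over $K$. ∎

*Proof of Theorem C(1).* By (11), write $\Psi=E(\psi)$ with $\psi\in\mathfrak d(\mathbf k)$.

In degree $n$, the depth one part of $\psi^\sharp$ is $\sum_gc_{n,g}\,\mathrm{ad}_{x_0}^{n-1}(x_g)$, where $c_{n,g}=(\psi|x_0^{n-1}x_g)$. In $A\otimes A$ it equals
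$$(x_0\otimes1-1\otimes x_0)^{n-1}\sum_gc_{n,g}\,g\otimes g^{-1}.$$
Proposition 3(c) gives $c_{n,g}=(-1)^{n-1}c_{n,g^{-1}}$. In particular $\ell_\psi$ is an odd series, so $\mathrm{ad}\,\ell_\psi(x_1)$ commutes with $\sigma$.

A derivation of a Hopf algebra that is also a coderivation commutes with the antipode. So $D_{\psi^\sharp}$ commutes with $S$. Right multiplication by $x_1$ is injective, so by Lemma 4 it commutes with $\sigma$ on $\hat V$. Hence $D_\psi=D_{\psi^\sharp}-\mathrm{ad}\,\ell_\psi(x_1)$ commutes with $\sigma$ too.

Since $\psi$ is a Lie series, $D_\psi$ is a coderivation for $\delta$, and so commutes with $S_\delta$. Therefore $D_\psi$ and $\theta_\Psi$ commute with $\iota$. It follows that
$$\theta_\Psi(x_\infty)=\iota(\Psi)\,x_\infty\,\iota(\Psi)^{-1},\qquad\Psi g\Psi^{-1}=\iota(\Psi)\,g\,\iota(\Psi)^{-1}.$$
The second equation says that $H$ is $G$-invariant. Conjugating the first by $\Psi^{-1}$ gives the stated identity. ∎

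*Proof of Theorem C(2).* Put $d_\psi=D_\psi-\mathrm{ad}\,\psi$, so that $d_\psi(x_0)=0$ and $d_\psi(x_g)=[x_g,{}^g\psi]$. The map $\psi\mapsto d_\psi$ is a Lie morphism, being the differential of the group morphism $\Psi\mapsto\mathrm{Ad}_{\Psi^{-1}}\circ\theta_\Psi$. It is injective on $\mathfrak d$, since a Lie series that commutes with $x_1$ is a multiple of $x_1$.

By part (1),
$$\iota\,d_\psi\,\iota=D_\psi-\mathrm{ad}\,\iota\psi=d_\psi+\mathrm{ad}\,h=u_\psi .$$
So $\psi\mapsto u_\psi$ is an injective Lie morphism, and $u_\psi$ kills $\sum_i\xi_i=-\iota(x_0)$.

It remains to compute the divergence, which is
$$\mathrm{div}\,u_\psi=\tau(\psi^{(1)})-\mathrm{tr}\,h .$$
We may assume that $\psi$ is homogeneous of degree $n$. If $n=1$, then $\psi^{(1)}=0$, and $h=0$ because $c_{1,g}=c_{1,g^{-1}}$. So the divergence is zero.

If $n\ge2$, then $\mathrm{tr}\,h=0$. Let $P$ be the element (6) attached to $\psi^\sharp$. It is primitive by Proposition 3(b). With $c=c_{n,1}$, formula (6) gives
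$$\tau(P)=\tau(\psi^{(1)})+\frac{(-1)^{n-1}c}n\sum_g\mathrm{tr}\,x_g^n .$$
Comparing with Lemma 2, we get
$$\mathrm{div}\,u_\psi=\frac cn\,\mathrm{tr}\Big(x_0^n+\sum_g(-x_g)^n-(-x_\infty)^n\Big),$$
which is the required formula. ∎

*Proof of Theorem D.* Put $a=e^{-\lambda x_0/N}\zeta^{-1}\in\hat A$, where $\zeta^{-1}$ is regarded as an element of $G$. Put $m(\Phi)=\Phi a\Phi^{-1}$. After conjugation by $\Phi$, equation (3) becomes
$$m(\Phi)\;e^{\lambda x_1/2}\;\iota\big(m(\Phi)\big)\;e^{\lambda x_1/2}=1.\tag{12}$$
For $\Psi\in\mathsf D(\mathbf k)$ we have $m(\Psi\circledast\Phi)=\theta_\Psi(m(\Phi))$. The automorphism $\theta_\Psi$ fixes $x_1$ and commutes with $\iota$. So the set of solutions of (12) is stable under $\mathsf D(\mathbf k)$.

By [Ra, Theorem I], the group $\mathsf D(\mathbf k)=\mathsf{DMR}^G_0(\mathbf k)$ acts transitively on the series satisfying the hypotheses for a given $\lambda$. We may replace $\mathbf k$ by the larger ring $\mathbf k\otimes_{\mathbb Q}\mathbb C$. It then suffices to find one such series that satisfies (3).

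Let $\Phi_{\rm KZ}$ be the regularized transport from $0$ to $1$ of the equation
$$dF=\Big(x_0\frac{dz}z+\sum_gx_g\frac{dz}{g^{-1}-z}\Big)F .$$
It satisfies the hypotheses with $\lambda=2\pi i$ [Ra]. It also satisfies (3) [En]. Indeed, $z\mapsto1/z$ and $z\mapsto\zeta z$ transform the connection by $\iota$ and by $v\mapsto{}^{\zeta^{-1}}v$. The left side of (3), read from right to left, is therefore the transport around the boundary of the sector $0<\arg z<2\pi/N$, indented at $1,\infty,\zeta,0$. This loop is contractible.

Multiplying every letter of $\Phi_{\rm KZ}$ by $\lambda/2\pi i$ gives the required series. ∎

## 6. Proof of Theorem B

**Lemma 5.**

(a) *The $\delta$-primitive elements of $\hat V$ are the Lie series in $X$. Those that lie in $\hat W$ are the multiples of $x_1$.*

(b) *The centralizer of $x_0\otimes1+1\otimes x_0$ in $\hat V\hat\otimes\hat V$ is $\hat A\hat\otimes\hat A$.*

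(c) *The centralizer of $x_1\otimes1+1\otimes x_1$ in $\hat W\hat\otimes\hat W$ is $\mathbf k[[x_1\otimes1,1\otimes x_1]]$.*

*Proof.* (a) Suppose that $\sum_gv_gg$ is primitive. For $g\ne1$, the $g\otimes g$ component gives $\delta(v_g)=0$, so $v_g=0$. Hence the element is a Lie series. If it lies in $\hat W$, it lies in $\mathbf k\langle\langle X\rangle\rangle x_1$. Choose an ordered homogeneous basis of the free Lie algebra in which $x_1$ is largest. Then $\mathbf k\langle X\rangle x_1$ is spanned by the Poincaré–Birkhoff–Witt monomials ending in $x_1$. So it meets the free Lie algebra in $\mathbf kx_1$.

(b) The summand $A^{\otimes(r+1)}\otimes A^{\otimes(r'+1)}$ is a polynomial ring over a group algebra. On it, the commutator with $x_0\otimes1+1\otimes x_0$ is multiplication by $(u_0-u_r)+(u'_0-u'_{r'})$, where $u_i,u_i'$ are the copies of $x_0$. This is injective unless $r=r'=0$.

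(c) Apply the same argument, cutting each monomial of $W$ at the free generators other than $z_{1,1}=x_1$. ∎

**Step 1: reduction.** Let $\theta\in\mathcal A$. By Lemma 5(a), $\theta(x_1)\in\mathbf k^\times x_1$. Also, $\theta$ preserves the ideal $\hat V_{>0}$ generated by the primitive elements, so it preserves the degree filtration. The associated graded map $\mathrm{gr}\,\theta$ is a graded Hopf automorphism that preserves $W$. It preserves $\Delta$ exactly, because the degree zero part of $J$ is a scalar. Hence $\mathcal A$ is the semidirect product of its unipotent elements and its graded elements.

**Step 2: graded elements.** The group $\mathbf k^\times\times\mathrm{Aut}(G)$ clearly lies in $\mathcal A$. A graded $\theta\in\mathcal A$ permutes $G$, which is the set of group-like elements of $\mathbf kG$. After composing with an element of $\mathbf k^\times\times\mathrm{Aut}(G)$, we may assume that $\theta$ fixes $x_1$ and every $g$.

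Then $\theta(x_0)$ is primitive and $G$-invariant, so $\theta(x_0)=px_0+q\sum_gx_g$ with $p\ne0$. Extend scalars to $\bar{\mathbf k}$. In the notation of (5),
$$\theta(R_\chi)=F(m),\qquad F(y)=1+\frac y{1-qy},\qquad\Delta m=m\otimes1+1\otimes m+p\,m\otimes m .$$
So $\theta$ preserves $\Delta$ if and only if
$$F(y_1+y_2+py_1y_2)=F(y_1)F(y_2).$$
The coefficients of $y_1y_2$ and $y_1^2y_2$ give $p+2q=1$ and $2pq+3q^2=q$. Hence $(p,q)$ is $(1,0)$ or $(-1,1)$, and both pairs satisfy the identity.

The first pair gives the identity map. The second gives $\iota$ composed with the inversion of $G$. Since $\iota$ commutes with $\mathbf k^\times\times\mathrm{Aut}(G)$, the graded elements form the group $\langle\iota\rangle\times\mathbf k^\times\times\mathrm{Aut}(G)$.

**Step 3: removing $J$.** Now let $\theta\in\mathcal A$ be unipotent, so that $\theta(x_1)=x_1$. Normalize $J$ to have constant term 1. It commutes with $\Delta(x_1)$. By Lemma 5(c), $J=e^{j(y_1,y_2)}$, where $y_i$ denotes $x_1$ in the $i$-th tensor factor.

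Both $\Delta$ and $\mathrm{Ad}_J\circ\Delta$ are coassociative. Therefore
$$C=j(y_1,y_2)+j(y_1+y_2,y_3)-j(y_2,y_3)-j(y_1,y_2+y_3)$$
commutes with $(\Delta\otimes\mathrm{id})\Delta(z_{2,1})$. The terms of this commutator that contain $z_{2,1}$ in the $i$-th factor vanish only if $C$ is independent of $y_i$. Since $C$ has no constant term, $C=0$.

Setting $y_2=y_3=0$ gives $j(y,0)=0$. Define $\ell$ by $\ell(0)=0$ and $\ell'(y)=(\partial_2j)(y,0)$. Differentiate $C=0$ in $y_3$ at $y_3=0$, and then integrate in $y_2$. This yields
$$j(y_1,y_2)=\ell(y_1+y_2)-\ell(y_1)-\ell(y_2).$$
Thus $(f\otimes f)J=\Delta(f)$ for $f=e^{\ell(x_1)}$. It follows that $\mathrm{Ad}_f\circ\theta$ preserves $\Delta$.

**Step 4: unipotent elements.** By Proposition 3, $\log(\mathrm{Ad}_f\circ\theta)=D_\phi$, where $\phi$ has no depth zero part and $\phi1_M$ is primitive. Since $\theta$ commutes with $\mathrm{Ad}_f$, we have $\log\theta=D_\eta$ with $\eta=\phi-\ell(x_1)$.

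The derivation $D_\eta$ is a coderivation for $\delta$. Applied to $x_0$, this says that $\delta\eta-\eta\otimes1-1\otimes\eta$ commutes with $\delta(x_0)$. This element has no component in $\hat A\hat\otimes\hat A$, because $\delta$ preserves depth. So it vanishes by Lemma 5(b). By Lemma 5(a), $\eta=cx_1+\psi$, where $\psi$ is a Lie series with $(\psi|x_0)=(\psi|x_1)=0$.

A Lie series contains no term $x_1^n$ with $n\ge2$. So Lemma 2 and (6), applied to $\phi$, show that $\ell$ and $\ell_\psi$ agree in degrees $\ge2$. Hence $\phi-\psi^\sharp\in\mathbf kx_1$. Since $D_{x_1}=\mathrm{ad}\,x_1$ is a coderivation of $\hat W$, we get $\psi\in\mathfrak d(\mathbf k)$. By (11),
$$\theta=\mathrm{Ad}_{e^{cx_1}}\circ\theta_\Psi,\qquad\Psi=E(\psi)\in\mathsf D(\mathbf k).$$
The pair $(c,\Psi)$ is unique by Proposition 3(a).

Conversely, every such map is a Hopf automorphism. It differs from $\theta_{\Psi^\sharp}$ by conjugation by a unit of $\hat W$, so it lies in $\mathcal A$. The two factors commute. Thus the unipotent elements of $\mathcal A$ form the group $\mathbf k\times\mathsf D(\mathbf k)$.

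By Theorem C(1), they all commute with $\iota$. Together with Steps 1 and 2, this proves Theorem B. ∎
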